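\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbU}{{\mathbb U}}
\newcommand{\bbV}{{\mathbb V}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\ka}{\kappa}

\begin{document}
\title{Diffusion approximation in averaging without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slow motion $X_N((n+1)/N)=X_N(n/N)+N^{-1/2}\sigma(X_N(n/N))\xi(n)+N^{-1}b(X_N(n/N))$ and its continuous time counterpart. Here $\xi$ is any stationary ergodic sequence whose normalized sums are bounded in $L^r$ for some $r>2$. We show that a logarithmic rate in the one-dimensional central limit theorem for weighted sums of $\xi$ implies moment bounds for iterated sums, the invariance principle in rough paths norms and convergence of $X_N$ to a diffusion. When all moments are available, the rate $(\log n)^{-\beta}$ suffices for every $\beta>2$ and does not suffice for $\beta=2$. Any power rate implies, moreover, an almost sure invariance principle for sums and iterated sums, and laws of the iterated logarithm for iterated sums of all orders. Under the same assumption, every almost sure approximation of the sums with a power error extends to iterated sums, with the same Brownian motion, up to an explicit ergodic sum. This reduces almost sure diffusion approximation to statements about ordinary sums. No mixing, martingale or Markov structure is assumed.
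\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $\xi$ be a centered stationary process. It has been known since \cite{Kha} and \cite{PK} that, if $\xi$ mixes fast enough, the solutions of
\begin{equation}\label{ode}
\frac{dX^\ve(t)}{dt}=\frac1\ve\sigma(X^\ve(t))\xi(t/\ve^2)+b(X^\ve(t)),\quad t\in[0,T],
\end{equation}
converge weakly to a diffusion as $\ve\to0$. The discrete time version of the problem concerns the recurrence
\begin{equation}\label{rec}
X_N\big(\tfrac{n+1}N\big)=X_N\big(\tfrac nN\big)+N^{-1/2}\sigma\big(X_N(\tfrac nN)\big)\xi(n)+N^{-1}b\big(X_N(\tfrac nN)\big).
\end{equation}
Rough paths theory (see \cite{LQ,FH}) isolates what is required of $\xi$: the sums $\sum\xi(k)$ and the iterated sums $\sum_{k<l}\xi(k)\otimes\xi(l)$ should converge jointly in variation norms. Kelly and Melbourne \cite{KM} used this to treat fast motions generated by dynamical systems, and the required moment assumptions were optimized in \cite{KKM,CFKMZ}. Friz and Kifer \cite{FK} obtained almost sure approximations of iterated sums and of slow motions for functionals of $\phi$-mixing sequences (see also \cite{Ki}).

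Iterated sums do not depend continuously on the sums, and they have been treated as a separate problem for each class of processes. The tools have included martingale approximations \cite{KM,KKM,DOP,BBOS}, functional correlation bounds \cite{Fle}, mixing coefficients \cite{FK} and Gaussian analysis \cite{EKP}. In the same way, almost sure invariance principles are usually derived from a martingale structure or from approximate independence of the past and the future, as in \cite{BP,Gou}.

In this paper we show that for a stationary process such structure can be replaced by a rate in the ordinary central limit theorem. We assume that the normalized sums are bounded in $L^r$, $r>2$. We denote by $\ka(m)$ the error in the one-dimensional central limit theorem for linear combinations of sums over blocks of length $m$. The condition $\ka(m)\to0$ is necessary for the diffusion approximation. Our results are the following.
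\begin{enumerate}
\item If $\ka(m)=O((\log m)^{-\beta})$ with $\beta>2r/(r-2)$, then the moment bounds for iterated sums, the rough invariance principle and the diffusion approximation hold. The limiting exponent $2$ is sharp.
\item If $\ka(m)=O(m^{-c})$ for some $c>0$, then the almost sure invariance principle holds with the error $O(\sqrt{n\log\log\log n})$. It extends to iterated sums and gives laws of the iterated logarithm at all orders.
\item Under the same power bound, any Brownian motion which approximates the sums almost surely with a power error approximates the iterated sums as well. If the products $\xi(n)\otimes\xi(n+k)$ obey a law of large numbers with a power rate, then the diffusion driven by this Brownian motion approximates $X_N$ almost surely with a power error.
\end{enumerate}
The error in (2) is too large for an almost sure approximation of $X_N$. For this reason a strong approximation of the sums is assumed in (3); it is the special case $\sigma=\mathrm{Id}$, $b=0$ of the conclusion. The discrete time theorems of \cite{FK} follow from (3). Statements (1) and (2) apply also to associated sequences and to ergodic processes covered by the spectral method of \cite{Gou}.

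There are two main ideas. First, an iterated sum splits into contributions of dyadic scales, and each contribution is an average of products of neighboring increments. The variance of such an average involves only four increments at a time, so the central limit theorem controls it. The bounded scales, about which the central limit theorem says nothing, are handled by the ergodic theorem. Second, stationarity forces well separated \emph{scales} to be nearly independent, even when distant times are not. A shift of intermediate size renews the path at the smaller scale and hardly changes it at the larger ones. For the error in (2) only rare large fluctuations have to be matched, and between them there is enough room to use this independence.

The dyadic decomposition of the area is classical (see \cite{LQ}). For independent variables, the passage from a rate in the central limit theorem to the law of the iterated logarithm is due to Petrov \cite{Pet}. We use the maximal coupling theorem of Goldstein \cite{Gol}, and our counterexamples are modeled on the dyadic shift of Petermichl \cite{Pem}.

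Section \ref{sec2} contains the statements. Section \ref{sec3} constructs the strong approximation for sums. Sections \ref{sec4} and \ref{sec5} deal with iterated sums, and Section \ref{sec6} with the slow motions and the laws of the iterated logarithm. Examples and counterexamples are given in Section \ref{sec7}.

\section{Preliminaries and main results}\label{sec2}
\subsection{Discrete time case}

Let $\vt$ be an ergodic measure preserving transformation of a probability space $(\Omega,\mathcal F,P)$, and let $\xi(n)=\xi(0)\circ\vt^n$ be centered random vectors in $\bbR^\nu$. For an integer interval $I=[k,l)$ set
\[
S(I)=S(k,l)=\sum_{k\le i<l}\xi(i),\qquad \bbS(I)=\bbS(k,l)=\sum_{k\le i<i'<l}\xi(i)\otimes\xi(i').
\]
These satisfy Chen's relation
\begin{equation}\label{chen}
\bbS(k,n)=\bbS(k,l)+\bbS(l,n)+S(k,l)\otimes S(l,n),\quad k\le l\le n.
\end{equation}
For real $N\ge1$ put $S_N(s,t)=N^{-1/2}S([Ns],[Nt])$ and $\bbS_N(s,t)=N^{-1}\bbS([Ns],[Nt])$. We omit the first argument of such processes when it is zero. The letters $C,c$ denote positive constants which may change from line to line, and $\|\cdot\|_r$ is the $L^r$ norm. We assume that for some $r>2$,\begin{equation}\label{mom}
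\|S(0,n)\|_r\le C\sqrt n,\quad n\ge1.
\end{equation}

Fix a nonnegative definite matrix $\vs$. All Brownian motions below have covariance $\vs$ at time $1$. Let $Y_m(k)=m^{-1/2}S(km,(k+1)m)$, and define $\ka(m)$ as the infimum of those $\ve>0$ for which
\begin{equation}\label{kappa}
\Big|E\exp\Big(i\sum_{0\le k<K}\langle a_k,Y_m(k)\rangle\Big)-\exp\Big(-\frac12\sum_{0\le k<K}\langle\vs a_k,a_k\rangle\Big)\Big|\le\ve
\end{equation}
whenever $K\le1/\ve$ and $a_k\in\bbR^\nu$, $|a_k|\le1/\ve$. Every $\ve>\ka(m)$ has this property. Convergence of the finite dimensional distributions of $S_N$ to those of the Brownian motion implies that $\ka(m)\to0$. We will use one of two quantitative versions of this:
\begin{align}
&\sum_{j\ge0}\ka(2^j)^\theta<\infty\quad\text{for some }0<\theta<\tfrac12-\tfrac1r,\label{dini}\\
&\ka(2^j)=O(2^{-cj})\quad\text{for some }c>0.\label{pow}
\end{align}
Condition \eqref{dini} holds if $\ka(m)=O((\log m)^{-\beta})$ with $\beta>2r/(r-2)$. Given $\theta$, we fix $q$ such that
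\begin{equation}\label{q}
1<q<r/2\quad\text{and}\quad\theta\le\frac{1-2q/r}{\max(2,q)}.
\end{equation}
Any $q$ close enough to $1$ will do. Under \eqref{pow} every $q\in(1,r/2)$ is allowed, with a suitable $\theta$.

Let $\sigma$ and $b$ be a $d\times\nu$ matrix function and a vector function on $\bbR^d$ with finite $C^3$ norms. Define $X_N$ by \eqref{rec} with a fixed initial point, and let it be constant on the intervals $[n/N,(n+1)/N)$. Let $\Xi$ start at the same point and solve the It\^o equation
\begin{equation}\label{sde}
d\Xi=\sigma(\Xi)dW+(b+\hat b)(\Xi)dt,\qquad\hat b_i=\sum_{j,k,l}\frac{\partial\sigma_{ij}}{\partial x_k}\Gamma_{lj}\sigma_{kl},
\end{equation}
where $W$ is a Brownian motion and
\begin{equation}\label{Gamma}
\Gamma=\lim_{n\to\infty}n^{-1}E\bbS(0,n).
\end{equation}

\begin{theorem}\label{thmA}
Suppose that \eqref{mom} and \eqref{dini} hold. Then the limit \eqref{Gamma} exists, and for each $T>0$ the processes $X_N$ converge weakly to $\Xi$ in the uniform metric on $[0,T]$.
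\end{theorem}

For a function $f(s,t)$ of two times set
\[
\|f\|_{p,[0,T]}=\sup\Big(\sum_i|f(t_i,t_{i+1})|^p\Big)^{1/p},
\]
where the supremum is over partitions of $[0,T]$. For a path we apply this to its increments. Given a Brownian motion $W_N$, we write
\[
\bar\bbW_N(s,t)=\int_s^t(W_N(u)-W_N(s))\otimes dW_N(u),\qquad\bbW_N(s,t)=\bar\bbW_N(s,t)+(t-s)\Gamma.
\]
It\^o integrals and equations always refer to the filtration of the Brownian motion itself. Theorem \ref{thmA} is a consequence of the next result.

\begin{theorem}\label{thmB}
Suppose that \eqref{mom} and \eqref{dini} hold. Then $\|\bbS(0,n)\|_q\le Cn$ for all $n$. For each $T>0$ there are Brownian motions $W_N$ on an extension of the probability space such that for every $p\in(2,3)$,
\begin{equation}\label{dist}
\Delta_N:=\|S_N-W_N\|_{p,[0,T]}+\|\bbS_N-\bbW_N\|_{p/2,[0,T]}
\end{equation}
tends to $0$ in probability.
\end{theorem}

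In the dynamical setting this covers equations which are not of the product form.

\begin{corollary}\label{corB}
Let $\Omega$ be a metric space with its Borel $\sigma$-algebra, and let $\mathcal H$ be the space of bounded H\"older functions on $\Omega$ with a fixed exponent in $(0,1)$. Suppose that \eqref{mom} and \eqref{dini} hold, with fixed $r$ and $\theta$, whenever $\xi(0)$ is centered and has coordinates in $\mathcal H$. Let $B(x,\omega)$ be centered for each $x\in\bbR^d$, and let its $x$-derivatives of orders $0,\dots,d+2$ be bounded in $\mathcal H$. Let $b(x,\omega)$ have bounded continuous $x$-derivatives of orders $0,1,2$. Then the solutions of
\[
X_N\big(\tfrac{n+1}N\big)=X_N\big(\tfrac nN\big)+N^{-1/2}B\big(X_N(\tfrac nN),\vt^n\omega\big)+N^{-1}b\big(X_N(\tfrac nN),\vt^n\omega\big)
\]
converge weakly on $[0,1]$ to the diffusion whose drift and diffusion matrix at $x$ are
\[
Eb_i+\sum_k\Gamma(B_k,\partial_kB_i)\quad\text{and}\quad E(B_iB_j)+\Gamma(B_i,B_j)+\Gamma(B_j,B_i),
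\]
where $\Gamma(v,w)=\lim n^{-1}\sum_{0\le k<l<n}E(v\circ\vt^k\,w\circ\vt^l)$.
\end{corollary}

We turn to almost sure results. In them $W_N(t)=N^{-1/2}\cW(Nt)$ for a single Brownian motion $\cW$.

\begin{theorem}\label{thmC}
Suppose that \eqref{mom} and \eqref{pow} hold. Then on an extension of the probability space there is a Brownian motion $\cW$ such that
\begin{equation}\label{strassen}
|S(0,n)-\cW(n)|=O\big(\sqrt{n\log\log\log n}\big)\quad\text{a.s.}
\end{equation}
and, for all $T>0$ and $p\in(2,3)$,
\begin{equation}\label{strassen2}
\|S_N-W_N\|^2_{p,[0,T]}+\|\bbS_N-\bbW_N\|_{p/2,[0,T]}=o(\log\log N)\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{corollary}\label{corC}
Under \eqref{mom} and \eqref{pow}, for each $k\ge1$ the sequence
\[
(2n\log\log n)^{-k/2}\sum_{0\le i_1<\dots<i_k<n}\xi(i_1)\otimes\dots\otimes\xi(i_k)
\]
is a.s. bounded. Its limit points are a.s. exactly the tensors $\int_{0<t_1<\dots<t_k<1}dH(t_1)\otimes\dots\otimes dH(t_k)$ with $H=\vs^{1/2}h$, $h$ absolutely continuous and $\int_0^1|\dot h|^2dt\le1$.
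\end{corollary}

To state the result with power errors we introduce the \emph{area density}
\begin{equation}\label{gamma}
\gamma=\sum_{j\ge0}\gamma_j,\qquad\gamma_j=2^{-2j-1}\sum_{0\le k<2^{2j+1}}\alpha_j\circ\vt^k,\qquad\alpha_j=\tfrac12Y_{2^j}(0)\otimes Y_{2^j}(1).
\end{equation}
We will see that the series converges in $L^q$ and that $E\gamma=\Gamma$. Set
\[
\bar\bbS(k,l)=\bbS(k,l)-\sum_{k\le i<l}\gamma\circ\vt^i,\qquad\bar\bbS_N(s,t)=N^{-1}\bar\bbS([Ns],[Nt]).
\]

\begin{theorem}\label{thmD}
Suppose that \eqref{mom} and \eqref{pow} hold. Let $\cW$ be any Brownian motion on an extension of the probability space such that
\begin{equation}\label{asip}
|S(0,n)-\cW(n)|=O(n^{1/2-c})\quad\text{a.s. for some }c>0.
\end{equation}
Then for all $T>0$ and $p\in(2,3)$ there is $\delta>0$ such that
\begin{equation}\label{structure}
\|S_N-W_N\|_{p,[0,T]}+\|\bar\bbS_N-\bar\bbW_N\|_{p/2,[0,T]}=O(N^{-\delta})\quad\text{a.s.},
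\end{equation}
and the distance \eqref{dist} tends to $0$ a.s. Suppose, in addition, that for some $C,c>0$ and all $k,n\ge1$,
\begin{equation}\label{lln}
\Big\|\frac1n\sum_{0\le i<n}\xi(i)\otimes\xi(i+k)-E\big(\xi(0)\otimes\xi(k)\big)\Big\|_1\le Ck^Cn^{-c}.
\end{equation}
Let $\Xi_N$ solve \eqref{sde} with $W=W_N$. Then for some $\delta>0$,
\begin{equation}\label{asdiff}
\Delta_N=O(N^{-\delta})\quad\text{and}\quad\sup_{0\le t\le T}|X_N(t)-\Xi_N(t)|=O(N^{-\delta})\quad\text{a.s.}
\end{equation}
\end{theorem}

If \eqref{mom} holds for all $r$, then Theorem \ref{thmA} requires only $\ka(m)=O((\log m)^{-\beta})$ with some $\beta>2$. This exponent is sharp, and the rate cannot be replaced by \eqref{asip}.

\begin{theorem}\label{thmE}
There are two stationary ergodic sequences in $\bbR^2$, each coordinate of which is an i.i.d. standard Gaussian sequence, with the following properties for $\vs=\mathrm{Id}$.

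(i) The first sequence has the covariances of an i.i.d. standard Gaussian sequence in $\bbR^2$, and it satisfies $\ka(m)=O((\log m)^{-2})$.

(ii) The second sequence satisfies \eqref{asip}.

For both sequences $\bbS_N(1)$ is not tight. Neither is $X_N(1)$, for $b=0$ and some smooth $\sigma$ which is bounded together with all its derivatives.
\end{theorem}

If $\pi(n)$ is the Prokhorov distance between $S_n$ and the Brownian motion in the uniform metric on $[0,1]$, then the left hand side of \eqref{kappa} is at most $C\ve^{-5/2}\pi(Km)$. So any power rate in the functional central limit theorem gives \eqref{pow}, and a large enough logarithmic rate gives \eqref{dini}. Usually it is easier to check \eqref{kappa} directly, as we do in Section \ref{subsec7.1}.

\subsection{Continuous time case}

Let $\vt^t$ be a measurable flow preserving $P$ such that $\vt=\vt^1$ is ergodic, and let $\xi(t)=\xi(0)\circ\vt^t$ be bounded and centered. Set
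\[
\eta(k)=\int_k^{k+1}\xi(s)ds,\qquad\zeta(k)=\int_{k<u<s<k+1}\xi(u)\otimes\xi(s)\,du\,ds.
\]
Now $\Gamma$ in \eqref{sde} stands for the sum of $E\zeta(0)$ and the limit \eqref{Gamma} for $\eta$.

\begin{theorem}\label{thmF}
If $\eta$ satisfies \eqref{mom} and \eqref{dini}, then the solutions $X^\ve$ of \eqref{ode} converge weakly to $\Xi$. Suppose that $\eta$ satisfies all the assumptions of Theorem \ref{thmD}, including \eqref{lln}, and that $\|\sum_{k<n}(\zeta(k)-E\zeta(0))\|_1=O(n^{1-c})$. Then for some $\delta>0$,
\[
\sup_{0\le t\le T}|X^\ve(t)-\Xi_{\ve^{-2}}(t)|=O(\ve^\delta)\quad\text{a.s.}
\]
\end{theorem}

\begin{remark}
Condition \eqref{lln} cannot be omitted. Identify $\bbR^2$ with $\mathbb C$. Let $\chi(n)=\rho(n)i^{n+U}$, where $U$ is uniform on $\{0,1,2,3\}$ and $\rho$ is an independent mixing stationary sequence of zeros and ones. Then $\xi(n)=\chi(n+1)-\chi(n)$ satisfies \eqref{mom}, \eqref{pow} and \eqref{asip} with $\vs=0$. However, $\bbS^{12}(0,n)-\bbS^{21}(0,n)=\sum_{k<n}\rho(k)\rho(k+1)+O(1)$. If $\rho$ has sufficiently long runs, the averages of these products converge more slowly than any power.
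\end{remark}

\section{Strong approximations for sums}\label{sec3}

In this section we assume \eqref{mom} and \eqref{pow} and prove \eqref{strassen}. An interval $[km,(k+1)m)$ is called dyadic if $m$ is a power of two. If $n$ is a power of two and $k\le n$, then $[0,k)$ is a union of dyadic intervals of distinct lengths $m$. Hence
\begin{equation}\label{max}
\big\|\max_{k\le n}|S(0,k)|\big\|_r\le C\sum_{m=1,2,4,\dots,n}(n/m)^{1/r}\sqrt m\le C\sqrt n.
\end{equation}

\subsection{Characteristic function estimates}

Below $j$ is a large integer, $\ell=\log j$, and $|\cdot|_\infty$ is the maximum norm. If an object is built from increments of $S$, then a star denotes the same object built from increments of a Brownian motion.

\begin{lemma}\label{lemTV}
Let $Z$ be a random vector with $D\le\ell^{10}$ coordinates. Suppose that each of them is a coordinate of some $\lambda S(u,v)$, where $0\le u<v\le2^{j+\ell^7}$ are multiples of $m=2^{j-[\ell^2]}$ and $|\lambda|\le(v-u)^{-1/2}$. Let $G$ be an independent vector with independent centered Gaussian coordinates whose standard deviations lie in $[1/(2j),1/j]$. Then the laws of $Z+G$ and $Z^*+G$ are within $Ce^{-cj}$ in total variation. Moreover, $Z$ and $Z^*$ can be coupled so that $P\{|Z-Z^*|_\infty>j^{-1/2}\}\le Ce^{-cj}$.
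\end{lemma}
\begin{proof}
If $|t|_\infty\le j^3$, then $\langle t,Z\rangle=\sum_{k<K}\langle a_k,Y_m(k)\rangle$ with $K\le2^{2\ell^7}$ and $|a_k|\le Dj^3$. Both bounds are $e^{o(j)}$. So by \eqref{pow} the characteristic functions of $Z$ and $Z^*$ differ at $t$ by at most $Ce^{-cj}$. By Fourier inversion, the densities of $Z+G$ and $Z^*+G$ differ everywhere by at most
\[
C(2j^3)^De^{-cj}+2\int_{|t|_\infty>j^3}e^{-|t|^2/(8j^2)}dt\le Ce^{-cj/2}.
\]
The total variation distance is at most $(2j)^D$ times this bound plus $P\{|Z^*+G|_\infty>j\}$. This gives the first assertion. For the second, couple the two smoothed vectors maximally and use $P\{|G|_\infty>j^{-1/2}/2\}\le2De^{-j/8}$.
\end{proof}

\subsection{Independence of separated scales}

Let $K_j$ be the least power of two not smaller than $(\log j)^2$. We describe the path at the scale $2^j$ by
\[
Z_j=\big(2^{-j/2}S(2^j,2^j+k2^j/K_j)\big)_{1\le k\le K_j},\qquad\tilde Z_j=Z_j+j^{-1}G_j,
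\]
where the $G_j$ are standard Gaussian vectors, independent of each other and of $\xi$. The vectors $\tilde Z_j^*$ are independent. For a given $j$ put
\[
g=[\ell^5],\qquad A=[\ell],\qquad H=(A+1)g.
\]

\begin{lemma}\label{lemScales}
Let $j\le i\le j+H$. Let $f$ be a measurable function of $\tilde Z_j,\dots,\tilde Z_i$ and $h$ a measurable function of $(\tilde Z_l)_{l>i+g}$, with $|f|,|h|\le1$. Then
\[
|E(fh)-Ef\,Eh|\le Cj^22^{-g/4}.
\]
\end{lemma}
\begin{proof}
Let $\bar f$ and $\bar h$ be obtained by integrating out the vectors $G_l$. Then $E(fh)=E(\bar f\bar h)$. Consider the shifts $s=k2^{i+1}$ with $0\le k<M=2^{[g/2]}$.

Each coordinate of $Z_l\circ\vt^s-Z_l$ is $2^{-l/2}$ times a difference of two sums of $s$ consecutive terms. Translating a standard Gaussian vector by $x$ changes the expectation of a function bounded by $1$ by at most $|x|$. Therefore
\begin{equation}\label{shift}
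E|\bar h\circ\vt^s-\bar h|\le\sum_{l>i+g}l\,E|Z_l\circ\vt^s-Z_l|\le C\sqrt s\sum_{l>i+g}l^22^{-l/2}\le Cj^22^{-g/4}.
\end{equation}

For different $s$ the functions $\bar f\circ\vt^s$ depend on disjoint time intervals, so their Brownian counterparts are independent. Apply Lemma \ref{lemTV} to two shifted copies of $(Z_j,\dots,Z_i)$, smoothed independently. They have $O(\ell^8)$ coordinates, and all times involved are below $2^{j+\ell^7}$. We find that the covariance of any two of these functions is $O(e^{-cj})$. Hence
\begin{equation}\label{avg}
\Big\|M^{-1}\sum_s\bar f\circ\vt^s-Ef\Big\|_2\le CM^{-1/2}.
\end{equation}
By stationarity, $E(\bar f\bar h)=M^{-1}\sum_sE(\bar f\circ\vt^s\,\bar h\circ\vt^s)$. Now use \eqref{shift} and then \eqref{avg}.
\end{proof}

\subsection{Strong approximations}

We record only the large fluctuations. Let $\lambda_j=C_0\sqrt{\log\log j}$. If $\lambda_j<|\tilde Z_j|_\infty\le j$, let $Q_j$ be the (nonzero) vector of integer parts of the coordinates of $\tilde Z_j$. Otherwise set $Q_j=0$. Then $Q_j$ takes at most $e^{C\ell^3}$ values. Let $\pi_j$ be the law of $Q_j^*$. The maximum of a Brownian motion has Gaussian tails, so we can fix $C_0$ such that for large $j$,
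\begin{equation}\label{rare}
P\{Q_j^*\ne0\}\le(\log j)^{-8}.
\end{equation}
This sparsity allows us to remove the gap in Lemma \ref{lemScales}.

\begin{lemma}\label{lemCond}
We have $\beta_j:=E\sum_x|P\{Q_j=x\,|\,Q_{j+1},Q_{j+2},\dots\}-\pi_j(x)|=O(j^{-2})$.
\end{lemma}
\begin{proof}
Put $w=(Q_{j+1},\dots,Q_{j+H})$, $v=(Q_l)_{l>j+H}$ and $f_x=\bbI_{\{Q_j=x\}}-\pi_j(x)$. Then $\beta_j=\sum_xE(f_xF_x(w,v))$ for some functions $F_x$, defined on all words and bounded by $1$.

Write $u\preceq w$ if the word $u$ is obtained from $w$ by replacing some entries by $0$. Let $|u|$ be the number of nonzero entries of $u$. By inclusion and exclusion,
\[
F_x(w,v)=\sum_u\bbI_{\{u\preceq w\}}c_x(u,v),\qquad c_x(u,v)=\sum_{u'\preceq u}(-1)^{|u|-|u'|}F_x(u',v),
\]
and $|c_x(u,v)|\le2^{|u|}$.

Since $\sum_x|f_x|\le2$, the words with $|u|>A$ contribute to $\beta_j$ at most $2E(3^{|w|}\bbI_{\{|w|>A\}})$. By Lemma \ref{lemTV} and \eqref{rare} this does not exceed
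\[
2\sum_{k>A}(3H\ell^{-8})^k+C3^He^{-cj}=O(j^{-2}).
\]

If $|u|\le A$, then $u$ vanishes at $g$ consecutive positions $i+1,\dots,i+g$ with $j\le i\le j+H-g$. The event $\{u\preceq w\}$ imposes no condition at these positions. It is therefore the intersection of an event $\Omega_-$ determined by $Q_{j+1},\dots,Q_i$ and an event determined by $Q_l$, $l>i+g$. Lemma \ref{lemScales} gives
\[
|E(f_x\bbI_{\{u\preceq w\}}c_x(u,v))|\le2^A\big(|E(f_x\bbI_{\Omega_-})|+Cj^22^{-g/4}\big).
\]
The Brownian counterpart of $E(f_x\bbI_{\Omega_-})$ is zero, so this expectation is $O(e^{-cj})$ by Lemma \ref{lemTV}. There are at most $e^{C\ell^4}$ pairs $(x,u)$ with $|u|\le A$. As $g=[\ell^5]$, their total contribution is $O(j^{-2})$.
\end{proof}

\begin{proof}[Proof of \eqref{strassen}]
Replacing one coordinate at a time, we see that the law of $(Q_j,\dots,Q_J)$ is within $\sum_{i\ge j}\beta_i$ of $\pi_j\times\dots\times\pi_J$ in total variation, for every $J$. So the total variation distance between the laws of $(Q_i)_{i\ge j}$ and $(Q^*_i)_{i\ge j}$ tends to $0$ as $j\to\infty$. By Goldstein's theorem \cite{Gol}, two sequences with this property can be coupled so that they a.s. coincide eventually. Using regular conditional distributions, we extend this coupling to $\xi$, a Brownian motion $\cW$ and the two smoothing sequences.

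By the Chebyshev inequality and the Borel--Cantelli lemma, a.s. for large $j$ the norms $|\tilde Z_j|_\infty$, $|\tilde Z_j^*|_\infty$ are at most $j$ and both smoothing terms are at most $1$. Then $Q_j=Q_j^*$ implies
\begin{equation}\label{grid}
|Z_j-Z_j^*|_\infty\le2\lambda_j+3.
\end{equation}

It remains to control the oscillations between the $K_j$ grid points. Divide $[2^j,2^{j+1}]$ into $M_j$ equal cells, where $M_j$ is the least power of two above $K_jj^{4/(r-2)}$. By \eqref{max}, the probability that $S$ oscillates by more than $2^{j/2}$ in some cell is at most $CM_j^{1-r/2}\le Cj^{-2}$. Let $v$ be an endpoint of a cell and $u$ the preceding point of the coarse grid. Lemma \ref{lemTV} gives
\[
P\{|S(u,v)|>2^{j/2}\}\le Ce^{-cK_j}+Ce^{-cj},
\]
which is summable in $j$ even after multiplication by $M_j$. So the oscillations of $S$ between coarse grid points are $O(2^{j/2})$ a.s. The same holds for $\cW$. Together with \eqref{grid} this yields
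\[
|S(0,n)-\cW(n)|=O\Big(\sum_{3\le j\le\log_2n}2^{j/2}\lambda_j\Big)=O\big(\sqrt{n\log\log\log n}\big)\quad\text{a.s.}\qedhere
\]
\end{proof}

\section{Moment estimates for iterated sums}\label{sec4}

In this section we assume only \eqref{mom} and \eqref{dini}.

\subsection{The contribution of one scale}

\begin{lemma}\label{lemKey}
For all $m,K\ge1$,
\[
\Big\|\frac1K\sum_{0\le k<K}Y_m(2k)\otimes Y_m(2k+1)\Big\|_q\le C\big(K^{-1}+\ka(m)\big)^\theta.
\]
\end{lemma}
\begin{proof}
Let $\ve=K^{-1}+\ka(m)$. By \eqref{mom} we may assume that $\ve\le1/2$. Fix an entry of the matrix, and let $u_k$ and $v_k$ be the corresponding coordinates of $Y_m(2k)$ and $Y_m(2k+1)$. Take a smooth odd function $\psi$ with compact support such that $|\psi(y)|\le|y|$, and $\psi(y)=y$ for $|y|\le1$. For $M\ge1$ set $b_k=\psi(u_k/M)\psi(v_k/M)$. With $w_k=\max(|u_k|,|v_k|)$ we have
\begin{equation}\label{trunc}
\|u_kv_k-M^2b_k\|_q\le2\|w_k^2\bbI_{\{w_k>M\}}\|_q\le CM^{2-r/q}.
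\end{equation}

Let $L=[1/(2\ve)]\le K$ and $0\le k<l<L$. Writing $\psi(y)=\int\hat\psi(t)e^{ity}dt$ we obtain
\[
E(b_kb_l)=\int_{\bbR^4}\hat\psi(t_1)\cdots\hat\psi(t_4)\,Ee^{i(t_1u_k+t_2v_k+t_3u_l+t_4v_l)/M}\,dt.
\]
For $|t|_\infty\le1/\ve$ we can use \eqref{kappa}, and the remaining $t$ contribute $O(\ve)$. For independent centered Gaussian variables the integral vanishes, because $\psi$ is odd. Hence $|E(b_kb_l)|\le C\ve$.

By stationarity, any sum of at most $L$ consecutive $b_k$ now has $L^2$ norm at most $C(L+L^2\ve)^{1/2}\le C\sqrt L$. Splitting $[0,K)$ into such groups gives $\|K^{-1}\sum_{k<K}b_k\|_2\le C\sqrt\ve$. Since the $b_k$ are bounded, the $L^q$ norm of this average is at most $C\ve^{1/\max(2,q)}$. Combine this with \eqref{trunc}, choose $M^{r/q}=\ve^{-1/\max(2,q)}$ and recall \eqref{q}.
\end{proof}

Let $m$ be a power of two, and let $I$ be a union of consecutive dyadic intervals $I_1,I_2,\dots$ of length $m$. By \eqref{chen},
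\[
\bbS(I)=R_m(I)+D_m(I),\quad R_m(I)=\sum_{k<l}S(I_k)\otimes S(I_l),\quad D_m(I)=\sum_k\bbS(I_k).
\]
Here $R_m$ is a Riemann sum of mesh $m$, and $R_1=\bbS$. If the endpoints of $I$ are multiples of $2m$, then
\begin{equation}\label{onescale}
R_m(I)-R_{2m}(I)=D_{2m}(I)-D_m(I)=m\sum_kY_m(2k)\otimes Y_m(2k+1),
\end{equation}
where the sum is over the $|I|/2m$ pairs of blocks in $I$. By Lemma \ref{lemKey},
\begin{equation}\label{onescale2}
\|R_m(I)-R_{2m}(I)\|_q\le C|I|\big((m/|I|)^\theta+\ka(m)^\theta\big).
\end{equation}

\begin{lemma}\label{lemMom}
The series \eqref{gamma} converges in $L^q$, and $\|\bbS(0,n)\|_q+\|\bar\bbS(0,n)\|_q\le Cn$.
\end{lemma}
\begin{proof}
Grouping the shifts in $\gamma_j$ by their residues modulo $2^{j+1}$ and applying Lemma \ref{lemKey} with $m=K=2^j$, we get
\begin{equation}\label{gammaj}
\|\gamma_j\|_q\le C(2^{-j\theta}+\ka(2^j)^\theta),
\end{equation}
which is summable. If $n$ is a power of two, then summing \eqref{onescale2} over $m=1,2,4,\dots,n/2$ gives $\|\bbS(0,n)\|_q\le Cn$. In general, split $[0,n)$ into dyadic intervals of distinct lengths $m$. Then \eqref{chen} and \eqref{mom} give $\|\bbS(0,n)\|_q\le C\sum m+C(\sum\sqrt m)^2\le Cn$. The bound for $\bar\bbS$ follows since $\gamma\in L^q$.
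\end{proof}

\subsection{The area density}

Set $\tau_J=\sum_{j\ge[J/4]}(2^{-j\theta}+\ka(2^j)^\theta)$. Then $\tau_J\to0$ and $\tau_J\ge2^{-J/8}$. Under \eqref{pow} we have $\tau_J=O(2^{-cJ})$.

\begin{lemma}\label{lemRiem}
Let $N=2^J$, let $K\le\sqrt N$ be a power of two, and let $n\le N$ be a multiple of $m=N/K$. Then
\[
\|\bar\bbS(0,n)-R_m(0,n)\|_q\le CN(K^{-\theta}+\tau_J).
\]
\end{lemma}
\begin{proof}
We have to compare $D_m(0,n)$ with $\sum_{k<n}\gamma\circ\vt^k$. Let $j_0=[J/4]$ and $m_0=2^{j_0}$. Summing \eqref{onescale2} over the scales from $m_0$ to $m/2$ gives
\begin{equation}\label{Dm}
\|D_m(0,n)-D_{m_0}(0,n)\|_q\le CN(K^{-\theta}+\tau_J).
\end{equation}
For $0\le s<m_0$, relation \eqref{chen} and Lemma \ref{lemMom} yield $\|\bbS(s,m+s)-\bbS(0,m)\|_q\le C\sqrt{m_0m}$. Hence
\[
\|D_m(0,n)\circ\vt^s-D_m(0,n)\|_q\le CN\sqrt{m_0/m}\le CN^{7/8}.
\]
Shift \eqref{Dm} by $s$ and average over $s$. Within the required error we can thus replace $D_m(0,n)$ by
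\[
\frac1{m_0}\sum_{0\le s<m_0}D_{m_0}(0,n)\circ\vt^s=\sum_{0\le k<n}f\circ\vt^k,\qquad f=\frac{\bbS(0,m_0)}{m_0}.
\]
By \eqref{onescale}, $f=\sum_{j<j_0}f_j$, where $f_j$ is an average of shifts of $\alpha_j$. So is $\gamma_j$, and in both cases the shifts are smaller than $m_0^2$. The sums therefore telescope, and
\[
\Big\|\sum_{k<n}\sum_{j<j_0}(f_j-\gamma_j)\circ\vt^k\Big\|_q\le Cj_0m_0^2\le CN^{7/8}.
\]
Finally, the terms $\gamma_j$ with $j\ge j_0$ contribute at most $CN\tau_J$ by \eqref{gammaj}.
\end{proof}

\subsection{$p$-variation norm estimates}

Let $2<p\le2q$. For a dyadic interval $I_0$ set
\begin{equation}\label{Lambda}
\Lambda(I_0)=\Big(\sum_m\Big(\sum_{|I|=m}|S(I)|^p\Big)^{1/p}\Big)^2+\sum_m\Big(\sum_{|I|=m}|\bar\bbS(I)|^{p/2}\Big)^{2/p},
\end{equation}
where $m\le|I_0|$ runs over powers of two and $I$ over dyadic subintervals of $I_0$.

\begin{lemma}\label{lemVar}
With variation norms taken over integer partitions,
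\[
\|S\|^2_{p,I_0}+\|\bar\bbS\|_{p/2,I_0}\le8\Lambda(I_0)\quad\text{and}\quad\|\Lambda(I_0)\|_q\le C|I_0|.
\]
If only the lengths $m\le|I_0|/L$ are kept in \eqref{Lambda}, then the $L^q$ norm is at most $C|I_0|L^{2/p-1}$.
\end{lemma}
\begin{proof}
Each interval $I'$ of a partition is the union of its maximal dyadic subintervals $I_k$, and at most two of these have any given length. Since $\bar\bbS$ also satisfies \eqref{chen},
\[
|S(I')|\le\sum_k|S(I_k)|,\qquad|\bar\bbS(I')|\le\sum_k|\bar\bbS(I_k)|+\Big(\sum_k|S(I_k)|\Big)^2.
\]
Different $I'$ use different dyadic intervals, so Minkowski's inequality gives the first bound. By \eqref{mom} and Lemma \ref{lemMom}, the $m$th terms of the two outer sums in \eqref{Lambda} have $L^{2q}$ and $L^q$ norms at most $C(|I_0|/m)^{1/p}\sqrt m$ and $C(|I_0|/m)^{2/p}m$, respectively. It remains to sum these geometric series.
\end{proof}

\section{Strong approximations for iterated sums}\label{sec5}

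It suffices to consider $T=1$ and $N=2^J$. Indeed, let $N'$ be the least power of two above $N\max(T,1)$. Then $S_N(s,t)=(N'/N)^{1/2}S_{N'}(sN/N',tN/N')$, and the other processes rescale in the same way. We will often use the interpolation inequality
\begin{equation}\label{interp}
\|f\|_{p,[0,1]}\le\|f\|_{p',[0,1]}^{p'/p}\sup_{s\le t}|f(s,t)|^{1-p'/p},\quad1\le p'<p.
\end{equation}
Recall that for $p'>2$ the $p'$-variation norm of a Brownian motion and the $p'/2$-variation norm of its iterated It\^o integral have all moments (see \cite{FH}).

\subsection{Estimates in the supremum norm}

Let $W_N$ be any Brownian motion defined jointly with $\xi$. Set
\[
d_N=\sup_{t\le1}|S_N(t)-W_N(t)|,\qquad M_N=\sup_{t\le1}|S_N(t)|+\sup_{t\le1}|W_N(t)|,\qquad\rho=\frac12-\frac1{2q}.
\]

\begin{lemma}\label{lemSup}
If $L\le K\le\sqrt N$ are powers of two, then
\[
\sup_{s\le t\le1}|\bar\bbS_N(s,t)-\bar\bbW_N(s,t)|\le CKd_NM_N+Z,
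\]
where $Z\ge0$ and $EZ\le C\big(L(K^{-\theta}+\tau_J)+L^{-\rho}\big)$.
\end{lemma}
\begin{proof}
By \eqref{chen} it suffices to consider $s=0$. Suppose first that $t$ is a multiple of $1/L$. By Lemma \ref{lemRiem}, $\bar\bbS_N(t)$ is within $C(K^{-\theta}+\tau_J)$ in $L^1$ of
\begin{equation}\label{riemann}
\sum_{0\le k<[Kt]}S_N(k/K)\otimes S_N(k/K,(k+1)/K).
\end{equation}
By the It\^o isometry, $\bar\bbW_N(t)$ is within $CK^{-1/2}$ in $L^2$ of the corresponding sum for $W_N$. The two Riemann sums differ by at most $2Kd_NM_N$. We add the $L^1$ errors over the $L$ values of $t$.

For general $t$ put $t'=[Lt]/L$. Then $\bar\bbS_N(t)-\bar\bbS_N(t')=\bar\bbS_N(t',t)+S_N(t')\otimes S_N(t',t)$. Lemma \ref{lemVar}, applied to $L$ intervals of length $N/L$, gives
\begin{equation}\label{modulus}
\Big\|\sup_{t\le1}\big(|S_N(t',t)|^2+|\bar\bbS_N(t',t)|\big)\Big\|_q\le CL^{1/q-1}.
\end{equation}
So $E\sup_t|\bar\bbS_N(t)-\bar\bbS_N(t')|\le CL^{-\rho}$. The same bound holds for $\bar\bbW_N$ by Brownian scaling.
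\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

The moment bound is Lemma \ref{lemMom}. Since $\ka(2^j)\to0$, the finite dimensional distributions of $S_N$ at dyadic times converge to those of the Brownian motion. Together with \eqref{modulus} this gives weak convergence in the uniform metric. So there are Brownian motions $W_N$ on an extension of $\Omega$ with $d_N\to0$ in probability.

In Lemma \ref{lemSup} let first $N$, then $K$ and then $L$ tend to infinity. It follows that $\bar\bbS_N-\bar\bbW_N\to0$ uniformly in probability. Take $2<p'<\min(p,2q)$. Lemma \ref{lemVar} for $p'$ and \eqref{interp} show that the left hand side of \eqref{structure} tends to $0$ in probability.

Now $\bbS_N-\bar\bbS_N$ is the increment of $G_N(t)=N^{-1}\sum_{k<[Nt]}\gamma\circ\vt^k$. By the ergodic theorem, a.s. the total variations of the $G_N$ are bounded and $e_N=\sup_{t\le1}|G_N(t)-tE\gamma|\to0$. By \eqref{interp},
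\begin{equation}\label{drift}
\|G_N(t)-tE\gamma\|_{p/2,[0,1]}=O(e_N^{1-2/p})\quad\text{a.s.}
\end{equation}
This proves the theorem with $E\gamma$ in place of $\Gamma$. Since $\bbS_N(1)$ is bounded in $L^q$ and the It\^o integral is centered, $E\bbS_N(1)\to E\gamma$. Thus the limit \eqref{Gamma} exists and equals $E\gamma$. \qed

\subsection{Power errors}\label{subsec5.3}

We prove Theorem \ref{thmD}, except for the bound on $X_N-\Xi_N$, which is left to Section \ref{sec6}. The oscillation of $\cW$ on $[n,n+1]$ is $O(\sqrt{\log n})$ a.s., so \eqref{asip} gives $d_N=O(N^{-c})$ a.s. Any sequence of random variables indexed by $J$ and bounded in $L^1$ is $O(J^2)$ a.s., by the Borel--Cantelli lemma. This applies to $M_N$ and to the variation norms used above.

In Lemma \ref{lemSup} take $K$ of order $N^a$, with $a>0$ small, and $L$ of order $K^{\theta/2}$. Then $Kd_NM_N=O(N^{-c})$ a.s. Also $EZ=O(N^{-c})$, and so $Z=O(N^{-c/2})$ a.s. Interpolation gives \eqref{structure}, and \eqref{drift} gives $\Delta_N\to0$ a.s.

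Assume now \eqref{lln}. The matrix $\gamma_j$ is a linear combination of products $\xi(i)\otimes\xi(i+k)$ with $1\le k<2^{j+1}$, and its coefficients have total mass $2^{j-1}$. Use \eqref{lln} for $j<j_0$ and \eqref{gammaj} for $j\ge j_0$. If $2^{j_0}$ is a small power of $n$, we obtain
\[
\Big\|\frac1n\sum_{k<n}\gamma\circ\vt^k-\Gamma\Big\|_1\le C2^{Cj_0}n^{-c}+C2^{-cj_0}\le Cn^{-c'},\quad c'>0.
\]
The largest oscillation of $G_N$ on the intervals $[l/L,(l+1)/L]$ has $L^q$ norm at most $CL^{1/q-1}$. Hence $Ee_N\le C(LN^{-c'}+L^{1/q-1})$, where we may assume that $c'\le1$. Taking for $L$ a small power of $N$, we get $e_N=O(N^{-c})$ a.s. By \eqref{drift}, $\Delta_N=O(N^{-\delta})$ a.s. \qed

\subsection{Completing the proof of Theorem \ref{thmC}}\label{subsec5.4}

Let $\cW$ satisfy \eqref{strassen}, and put $\ell=\log J$.

\begin{lemma}\label{lemLIL}
For each $A>0$ there is $C$ such that a.s., for all large $J$, all dyadic $I\subset[0,N)$ and all powers of two $m$ with $NJ^{-A}\le m\le|I|$,
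\[
|S(I)|\le C\sqrt{\ell|I|},\qquad|\bar\bbS(I)-R_m(I)|\le C\big(\ell\sqrt{m|I|}+|I|\big).
\]
\end{lemma}
\begin{proof}
Let $m_*$ be a power of two of order $NJ^{-A'}$, where $\theta(A'-A)>A+2$. There are at most $2J^A$ intervals $I$ in question. By Lemma \ref{lemRiem}, stationarity and the Borel--Cantelli lemma, a.s. for large $J$ all of them satisfy $|\bar\bbS(I)-R_{m_*}(I)|\le|I|$.

Let $I'\subset[0,N)$ be dyadic, and let $m'\ge m_*$ be a power of two with $2\le|I'|/m'\le\ell^4$. By \eqref{onescale}, the Brownian counterpart of $(R_{m'}(I')-R_{2m'}(I'))/\sqrt{m'|I'|}$ is a normalized sum of independent products of independent Gaussian vectors. Its tails are exponential, uniformly in the number of terms. Apply the coupling of Lemma \ref{lemTV}, with $j=J$, to the vectors $Y_{m'}(k)$ inside $I'$. For $C$ large it shows that
\[
|S(I')|\le C\sqrt{\ell|I'|}\quad\text{and}\quad|R_{m'}(I')-R_{2m'}(I')|\le C\ell\sqrt{m'|I'|}
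\]
outside an event of probability $O(J^{-A'-3})$. There are $O(J^{A'+1})$ pairs $(I',m')$, so a.s. these bounds hold for all of them when $J$ is large.

If $|I|/m'>\ell^4$, we split $I$ into dyadic intervals $I'$ with $\ell^4/2<|I'|/m'\le\ell^4$. This gives $|R_{m'}(I)-R_{2m'}(I)|\le C|I|/\ell$. It remains to sum over the $O(\ell)$ scales $m_*\le m'<m$.
\end{proof}

Let $2<p'<\min(p,2q)$, define $\Lambda$ with the exponent $p'$, and take $A$ with $A(1-2/p')>2$. By Lemma \ref{lemVar} and the Borel--Cantelli lemma, the expression \eqref{Lambda} for $[0,N)$, restricted to $m<NJ^{-A}$, is $o(N)$ a.s. For the other lengths we use Lemma \ref{lemLIL} with $m=|I|$, in which case $R_m(I)=0$. Hence a.s.
\[
\Lambda(I_0)\le C\ell|I_0|+o(N)\quad\text{for all dyadic }I_0\subset[0,N).
\]
In particular, $\|S_N\|_{p',[0,1]}^2+\|\bar\bbS_N\|_{p'/2,[0,1]}=O(\ell)$ a.s.

Fix a power of two $K$, and let $t'=[Kt]/K$. The last display gives $|\bar\bbS_N(t)-\bar\bbS_N(t')|\le C\ell K^{-1/2}+o(\ell)$. The function $\bar\bbS-R_{N/K}$ is additive on intervals. So we may split $[0,Nt')$ into dyadic intervals of distinct lengths and apply Lemma \ref{lemLIL} with $m=N/K$ to each of them. It follows that $\bar\bbS_N(t)$ is within $C\ell K^{-1/2}+o(\ell)$ of the Riemann sum \eqref{riemann}, uniformly in $t$.

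For the Brownian motion we use Strassen's theorem in the rough paths topology (\cite{LQZ}; see \cite[Sections 6.3 and 7.2]{FK} for general $\vs$ and $\Gamma$). It states that
\begin{equation}\label{lil}
\big((2\log\log N)^{-1/2}W_N,\ (2\log\log N)^{-1}\bbW_N\big)
\end{equation}
is a.s. relatively compact in the variation norms. Its limit points are the paths $H$ of Corollary \ref{corC} together with their iterated integrals. For such paths the Riemann sums converge uniformly with an error $O(K^{-1/2})$. So the two bounds just obtained for $(S_N,\bar\bbS_N)$ hold also for $(W_N,\bar\bbW_N)$.

By \eqref{strassen}, the two Riemann sums differ by at most $2Kd_NM_N=O(K\sqrt{\ell\log\ell})=o(\ell)$. Letting $K\to\infty$ and using \eqref{chen}, we obtain $\sup_{s\le t}|\bar\bbS_N-\bar\bbW_N|=o(\ell)$ a.s. Now \eqref{interp} and \eqref{drift} yield \eqref{strassen2}. \qed

\section{Rough paths and diffusion approximation}\label{sec6}

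\subsection{Discrete dynamics}\label{subsec6.1}

We use the following estimate (\cite[Theorem 6.1]{FK}, based on \cite{FZ}). Let $p\in(2,3)$. Let $y$ solve the rough differential equation $dy=b(y^-)dA+\sigma(y^-)d(U,\bbU)$, where $A$ and the rough path $(U,\bbU)$ are c\`adl\`ag. Let $\tilde y$ solve it with the data $\tilde A$, $(\tilde U,\tilde\bbU)$ and the same initial point. Suppose that $\|A\|_{p/2,[0,T]}$, $\|U\|_{p,[0,T]}+\|\bbU\|^{1/2}_{p/2,[0,T]}$ and their counterparts with tildes are at most $M$. Then
\begin{multline}\label{lip}
\sup_{t\le T}|y(t)-\tilde y(t)|\le Ce^{CM^3}\big(\|A-\tilde A\|_{p/2,[0,T]}\\
+\|U-\tilde U\|_{p,[0,T]}+\|\bbU-\tilde\bbU\|_{p/2,[0,T]}\big).
\end{multline}
The solution for $A(t)=[Nt]/N$ and $(S_N,\bbS_N)$ is $X_N$. The solution for $\tilde A(t)=t$ and $(W_N,\bbW_N)$ is a.s. the solution $\Xi_N$ of \eqref{sde} with $W=W_N$ (see \cite[Sections 6.3 and 6.4]{FK}). By \eqref{interp} and \eqref{lip},
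\[
\sup_{t\le T}|X_N(t)-\Xi_N(t)|\le Ce^{CM^3}\big(N^{2/p-1}+\Delta_N\big).
\]

In the situation of Theorem \ref{thmB}, $M$ is bounded in probability and each $\Xi_N$ has the law of $\Xi$. This proves Theorem \ref{thmA}. In the situation of Theorem \ref{thmD}, the compactness of \eqref{lil} gives $M=O(\sqrt{\log\log N})$ a.s. So $e^{CM^3}=N^{o(1)}$, and the second bound in \eqref{asdiff} follows from the first. \qed

\begin{proof}[Proof of Corollary \ref{corB}]
Theorem 2.10 of \cite{CFKMZ} gives the stated limit if, for some $q>1$, the coefficients $B$ and $b$ have smoothness in $x$ greater than $2+d/q$ and $1$, respectively, and three further conditions hold. The first is the law of large numbers for $b(x,\cdot)$, which is the ergodic theorem. The second is that $\|S(0,n)\|_{2q}=O(\sqrt n)$ and $\|\bbS(0,n)\|_q=O(n)$ for all centered observables with coordinates in $\mathcal H$. The third is that the finite dimensional distributions of $(S_N,\bbS_N)$ converge to those of a Brownian motion and its It\^o integral with a linear drift, the drift being a bilinear function of the observables. The last two conditions follow from \eqref{mom}, \eqref{Gamma} and Theorem \ref{thmB}.
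\end{proof}

\subsection{Continuous dynamics and proof of Theorem \ref{thmF}}

Let $N=\ve^{-2}$, and let $S_N,\bbS_N$ be built from $\eta$. Let $V(t)=\ve\int_0^{Nt}\xi(s)ds$, and let $\bbV(s,t)$ be its iterated integral. Then $X^\ve$ is the solution of the rough equation with the data $A(t)=t$ and $(V,\bbV)$. Write $t'=[Nt]/N$. We have
\[
V(t')=S_N(t),\qquad\bbV(s',t')=\bbS_N(s,t)+N^{-1}\sum_{[Ns]\le k<[Nt]}\zeta(k).
\]
The last sum is treated exactly as $G_N$ in \eqref{drift} and in Section \ref{subsec5.3}.

The path $V-S_N$ has supremum $O(\ve)$ and total variation $O(\ve^{-1})$. So its $p$-variation norm is $O(\ve^{1-2/p})$. By Chen's relation, $|\bbV(s,t)-\bbV(s',t')|$ is at most $C\ve^2+C\ve|S_N(s,t)|$ if $s'<t'$, and at most $C\ve^{-2}(t-s)^2$ if $s'=t'$. A partition has $O(N)$ intervals of the first kind. By the Cauchy--Schwarz inequality, the $p/2$-variation norm of this difference is therefore at most $C\ve^{1-2/p}(1+\|S_N\|_{p,[0,T]})$. Thus the estimates for $\Delta_N$ remain valid with $(V,\bbV)$ in place of $(S_N,\bbS_N)$ and with the new $\Gamma$. We conclude by \eqref{lip} as before. \qed

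\subsection{The law of the iterated logarithm}

By \cite[Section 7.1]{FK}, the iterated integral of order $k$ is a Lipschitz function on bounded sets of c\`adl\`ag rough paths with respect to the distance \eqref{dist}. It is homogeneous of degree $k$ under dilations, and for $(S_N,\bbS_N)$ it equals $N^{-k/2}$ times the iterated sum of order $k$. Normalize $(S_N,\bbS_N)$ as in \eqref{lil}. By \eqref{strassen2}, its distance from \eqref{lil} tends to $0$ a.s. So it is bounded and has the same limit points, and Corollary \ref{corC} follows. \qed

\section{Examples and counterexamples}\label{sec7}

\subsection{Verifying the assumptions}\label{subsec7.1}

\begin{lemma}\label{lemCrit}
Suppose that \eqref{mom} holds, that $|E(Y_m(0)\otimes Y_m(0))-\vs|\le Cm^{-c}$, and that for all $m,K$ and $|a_k|\le1$,
\begin{equation}\label{factor}
\Big|E\prod_{0\le k<K}e^{i\langle a_k,Y_m(k)\rangle}-\prod_{0\le k<K}Ee^{i\langle a_k,Y_m(k)\rangle}\Big|\le CK^Cm^{-c}.
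\end{equation}
Then \eqref{pow} holds.
\end{lemma}
\begin{proof}
Let $m=Lm'$ with $L,m'$ powers of two, and let $|a_k|\le K\le\sqrt L$. Split each block into $L$ blocks of length $m'$, apply \eqref{factor}, and expand each of the $KL$ factors to the second order. With $r'=\min(r,3)$, the left hand side of \eqref{kappa} is at most $C(KL)^C(m')^{-c}+CK^4L^{1-r'/2}$. Take for $L$ a small power of $m$ and for $K$ a small power of $L$.
\end{proof}

Here are three classes of stationary ergodic sequences to which the lemma applies.

(a) Let the coordinates of all $\xi(n)$ form an associated family with a finite moment of some order greater than $2$. Suppose that $\sum_{k\ge n}|E(\xi(0)\otimes\xi(k))|=O(n^{-c})$ for some $c>0$. Then \eqref{mom} holds for $r$ close to $2$ by \cite{Bir}. Newman's inequality (\cite{New}; see \cite{BS} for functions of several variables) bounds the left hand side of \eqref{factor} by a constant times the sum of covariances between different blocks, which is $O(Km^{-c})$. So Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} apply.

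(b) Let $\xi(0)\in L^s$, $s>2$, and let $\xi$ satisfy condition (H) of \cite{Gou}. This condition is the exponentially accurate factorization of characteristic functions across a gap which the spectral method provides. The bound \eqref{mom} for $r<s$, the convergence of covariances with a power rate and \eqref{asip} are proved there. Deleting $[\sqrt m]$ terms from each block costs $O(Km^{-1/4})$ in \eqref{factor}, and then (H) gives \eqref{factor} in the nontrivial range $K\le m^{1/4}$. So the same theorems apply, and \eqref{structure} holds too.

(c) In the $\phi$-mixing setting of \cite{FK}, \eqref{factor} follows by the same deletion, and \eqref{lln} by a covariance estimate. The bounds \eqref{mom} and \eqref{asip} for ordinary sums are proved in \cite[Section 3]{FK} by the method of \cite{BP}. Theorem \ref{thmD} then gives Theorems 2.1 and 2.2 of \cite{FK}.

\subsection{Proof of Theorem \ref{thmE}}

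Let $x$ be a uniformly distributed $2$-adic integer. In this subsection the intervals of level $j$ are the sets $[u,u+2^j)\subset\bbZ$ with $u\equiv x\pmod{2^j}$. For $I$ of level $j\ge1$ let $I^-$ and $I^+$ be its left and right halves. The Haar functions $h_I=|I|^{-1/2}(\bbI_{I^-}-\bbI_{I^+})$ form an orthonormal basis of $\ell^2(\bbZ)$.

Attach to each $I$, independently, two standard Gaussian variables $g_I,g_I'$ and a uniform label in $[0,1]$. For $I$ of level at least $2$ we will choose $t_I\in[-1/2,1/2]$, depending only on the level of $I$ and on the label of one of its ancestors. Set
\[
g''_{I^-}=t_Ig_I+\sqrt{1-t_I^2}\,g'_{I^-},\quad g''_{I^+}=g'_{I^+},\qquad\xi_1=\sum_Ig_Ih_I,\quad\xi_2=\sum_Ig''_Ih_I.
\]
Let $\mathcal E$ be generated by $x$ and the labels. Given $\mathcal E$, the sequence $\xi=(\xi_1,\xi_2)$ is Gaussian, and each of its coordinates is i.i.d. standard. For $a^1,a^2\in\ell^2(\bbZ)$,
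\begin{equation}\label{cross}
E\big(\langle a^1,\xi_1\rangle\langle a^2,\xi_2\rangle\,|\,\mathcal E\big)=\sum_It_I\langle a^1,h_I\rangle\langle a^2,h_{I^-}\rangle.
\end{equation}

The construction is stationary. To see that it is ergodic, let $f$ be a bounded function of $x$ and of the variables attached to the intervals of level at most $n$ which meet $[-n,n]$. Such functions are dense in $L^2$, and $f-E(f|x)$ is orthogonal to its distant shifts. So ergodicity follows from that of the map $x\mapsto x-1$.

Given $\mathcal E$, the variable $\bbS^{12}(0,N)$ is a quadratic form in a Gaussian vector whose covariance has norm at most $3/2$. Its conditional variance is therefore $O(N^2)$. Its conditional mean is $\sum_It_I\sum_{0\le k<l<N}h_I(k)h_{I^-}(l)$. For $I\subset[0,N)$ a direct computation shows that the inner sum equals $-\sqrt2|I|/16$. At each level at most two other intervals contribute, each at most $\sqrt2\min(|I|,N)^2/|I|$. Thus
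\begin{equation}\label{area}
\bbS_N^{12}(1)=-\frac{\sqrt2}{16N}\sum_{I\subset[0,N)}t_I|I|+Z_N,\qquad\sup_N\|Z_N\|_2<\infty.
\end{equation}

(i) Let $j_l=2^{4^l}$, $l\ge0$. If $I$ has level $j\in[j_l,j_{l+1})$, put $t_I=\pm1/j$, with a fair sign determined by the label of the ancestor of $I$ at level $2j_{l+1}$. The expectation of \eqref{cross} vanishes, so $\xi$ has the stated covariances.

Let $a=(a^1,a^2)$ be finitely supported and constant on the blocks $[km,(k+1)m)$. If $|I|=2^j\le\sqrt m$, then $\langle a^1,h_I\rangle=0$ unless $I$ meets two blocks. So $\sum_{|I|=2^j}\langle a^1,h_I\rangle^2\le2^{j+1}m^{-1}|a^1|^2$. For longer intervals $|t_I|\le C/\log m$. By \eqref{cross}, the conditional variance of $\langle a,\xi\rangle$ is $|a|^2(1+\chi)$, where $\chi$ is a symmetric random variable with $|\chi|\le\min(1/2,C/\log m)$. Hence
\[
\big|Ee^{i\langle a,\xi\rangle}-e^{-|a|^2/2}\big|=e^{-|a|^2/2}E\big(\cosh(|a|^2\chi/2)-1\big)\le CE\chi^2\le C(\log m)^{-2},
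\]
and so $\ka(m)=O((\log m)^{-2})$.

Take $N=2^{j_{l+1}}$. With probability tending to $1$, the interval $[0,N)$ lies in one interval of level $2j_{l+1}$. Then all the signs at the levels in $[j_l,j_{l+1})$ agree on it, and
\[
\frac1N\Big|\sum_{I\subset[0,N)}t_I|I|\Big|\ge\sum_{j_l\le j<j_{l+1}}\frac1j-\sum_{2\le j<j_l}\frac1j-C\ge\frac12\log j_{l+1}-C.
\]
By \eqref{area}, $|\bbS^{12}_N(1)|\to\infty$ in probability along these $N$.

(ii) Now let $j_l=4^l$, $l\ge1$. If $I$ has level $j\in[j_l,j_{l+1})$ and its ancestor at level $10j_{l+1}$ has a label below $2^{-l}$, put $t_I=1/2$. In all other cases put $t_I=0$. By the law of large numbers at each level, a.s.
\[
\liminf_{N\to\infty}\frac1N\sum_{I\subset[0,N)}t_I|I|\ge\sum_l(j_{l+1}-j_l)2^{-l-1}=\infty.
\]
So again $|\bbS^{12}_N(1)|\to\infty$ in probability.

The sequence $(\sum g_Ih_I,\sum g'_Ih_I)$ is i.i.d. standard Gaussian in $\bbR^2$. Its partial sums can thus be realized as $\cW(n)$ for a Brownian motion $\cW$. The interval $[0,2^{10j_{l+1}})$ meets at most two intervals of level $10j_{l+1}$, and a.s. their labels exceed $2^{-l}$ for all large $l$. Consequently, for large $n$ every $I$ which meets $[0,n)$ and has $t_I\ne0$ satisfies $|I|\le n^{1/10}$. At each level at most two Haar functions have a nonzero sum over $[0,n)$, and this sum is at most $\sqrt{|I|}$ in absolute value. The Gaussian variables involved are $O(\sqrt{\log n})$ a.s. Hence $|S(0,n)-\cW(n)|=O(n^{1/20}\sqrt{\log n})$ a.s., which gives \eqref{asip}.

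Finally, let $X_N(0)=0$, $b=0$ and $\sigma(x)=\mathrm{diag}(1,\psi(x_1))$, with $\psi$ as in Lemma \ref{lemKey}. In both examples the event $\{\sup_{t\le1}|S^1_N(t)|\le1\}$ has probability bounded away from zero. On this event the second coordinate of $X_N(1)$ equals $\bbS_N^{12}(1)$. So $X_N(1)$ is not tight. \qed

\end{document}
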